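\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}

\title{The limits of prevalence estimation \\ from respondent-driven sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Respondent-driven sampling (RDS) is widely used to estimate disease prevalence in populations that lack a sampling frame. Most of its theory replaces recruitment by a random walk, under which prevalence can be estimated consistently on any well-connected network. In a real study nobody is recruited twice, and nobody recruits more than $c$ others. We show that these two rules make consistent estimation impossible in general, and we find the size of the error that remains. First, there are regular expander networks on which a trait with prevalence near 0 and a trait with prevalence near 1 produce exactly the same distribution of data at every sample size, even when all ties among respondents are observed. Second, at small sampling fractions, the minimax error over networks with second eigenvalue at most $\rho$ is of exact order $\big(\rho/(1+\sqrt{1-\rho^2})\big)^{2c}$. The constants depend neither on $c$ nor on how large the bound on seed bias is. The lower bound covers every estimator and every adaptive use of coupons. The upper bound uses recruitment times in place of the hidden ties. Third, on expanders of maximum degree $D\ge4$, consistent estimation is possible if and only if $c\ge D-1$.
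\end{abstract}

\section{Introduction}

Much of what is known about HIV among people who inject drugs, sex workers, and men who have sex with men comes from respondent-driven sampling \citep[RDS;][]{Heckathorn1997}. A study starts from a convenience sample of ``seeds''. Each participant receives a few coupons, typically three, and hands them to acquaintances who have not yet taken part. Researchers record who recruited whom and when, together with each subject's number of contacts and the trait under study. The usual goal is the population mean of that trait, which we call its prevalence.

The case for RDS as a method of estimation rests on an approximation. \citet{Salganik2004} and \citet{Volz2008} treat recruitment as a random walk on the social network. The walk forgets its starting point, so weighting subjects by their inverse degree gives a consistent estimator. This theory is now well developed. \citet{Goel2009} show how bottlenecks inflate the variance. \citet{Rohe2019} finds a critical referral rate above which the usual estimators converge slowly, and \citet{Roch2018} restore the parametric rate by generalized least squares. In all of this work subjects may be sampled repeatedly, and the error vanishes as the sample grows. \citet{Gile2011} and \citet{Gile2015} allow for sampling without replacement by adopting working models for the network. \citet{Barash2016} conclude that assuming replacement causes negligible bias when the sampling fraction is small.

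Whether prevalence can be learned from the actual recruitment process, without a model for the network, has remained unclear. Simulations show that common estimators can perform badly \citep{Gile2010,Goel2010}. The work closest to ours is that of \citet{Guntuboyina2012}, who simulate two networks with the same degrees and different inclusion probabilities. They argue against Horvitz--Thompson estimation, and leave open whether other estimators or further survey questions could succeed. \citet{Aronow2015} give sufficient conditions for identification in terms of ignorability, and \citet{Crawford2018} show that homophily and preferential recruitment are generally not point identified. \citet{Crawford2016} introduces a continuous-time model of recruitment and shows that the timing of interviews carries information about unseen ties among respondents. He asks which population properties RDS data allow one to estimate, and proposes that estimation should start from the subgraph of respondents.

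Related questions arise in other fields. Population size is not identified from finitely many capture occasions when capture probabilities vary \citep{Link2003}. Lower bounds for estimating the support size of a distribution use distributions with proportional moments \citep{Raskhodnikova2009} and polynomial approximation of $1/x$ \citep{Wu2019}. Our lower bounds adapt these ideas, with the number of coupons in the role of the number of visible moments. \citet{Chierichetti2018} bound the cost of estimating a vertex average by crawling a graph. Their crawler may follow every edge it finds, and it reaches any accuracy after enough queries.

In this paper we answer the question for prevalence in the model of \citet{Crawford2016}. We first prove that prevalence is not identified, even on regular networks without bottlenecks and even when the subgraph of respondents is known. We then determine, up to a constant factor, the smallest worst-case error that any design and estimator can achieve with $c$ coupons per subject. This error does not vanish as the sample grows, but it falls exponentially in $c$, at a rate that we give exactly. Finally, we find the number of coupons at which consistent estimation becomes possible. We close with numerical examples and some consequences for study design.

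\section{Preliminaries}

The network and the trait are fixed. All randomness comes from seed selection, recruitment, and the design.

\begin{assumption}
The population is the vertex set of a finite, connected, simple graph $G=(V,E)$. Vertex $v$ has degree $d_v$ and trait $y_v\in[0,1]$. The prevalence is $\mu=\mu(y)=|V|^{-1}\sum_v y_v$.
\end{assumption}

\begin{assumption}
While a subject holds a valid coupon, recruitment occurs at rate $\lambda$ along each edge from that subject to an unrecruited vertex, independently across edges. No vertex is recruited twice.
\label{a:rate}
\end{assumption}

\begin{assumption}
Seeds are independent draws from an unknown distribution $\nu$ on $V$. A draw that falls on an existing subject is noted and adds no one to the sample.
\end{assumption}

\noindent Assumption \ref{a:rate} is the recruitment model of \citet{Crawford2016}. We take $\lambda$ to be known. So that our negative results do not depend on one protocol, we give the researcher full control of the coupons.

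\begin{defn}[Design]
A $c$-coupon design of size $n$ is a rule that decides when to draw a seed, which subjects hold a valid coupon at each moment, and when to stop. It may use the data collected so far and independent random numbers. No subject recruits more than $c$ others, and there are at most $n$ seed draws and recruitments in all.
\end{defn}

\noindent The standard protocol, in which every subject receives $c$ coupons on entry, is one such design.

\begin{defn}[Data]
Label the subjects in order of arrival. The ordinary data consist of the recruitment graph $G_R$, which shows who recruited whom, the degree, trait, and arrival time of each subject, and the researcher's own actions and random numbers. The complete data also include the subgraph $G_S$ of $G$ induced by the subjects.
\end{defn}

Let $P$ be the transition matrix of simple random walk on $G$, and let $\pi(v)\propto d_v$ be its stationary distribution. Write $\rho(G)$ for the largest modulus of an eigenvalue of $P$ other than the eigenvalue 1. Networks with $\rho(G)$ bounded away from 1 are called \emph{expanders}.

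\begin{defn}[Minimax error]
Fix $\rho<1$, $\beta\ge1$, $K$, and $D$. Let $\mathcal{P}_N$ be the set of triples $(G,y,\nu)$ such that $N\le|V|\le2N$, $\rho(G)\le\rho$, $\nu\le\beta\pi$, the mean degree is at most $K$, and the maximum degree is at most $D$. Define
\[
R_{n,N}=\inf\ \sup_{(G,y,\nu)\in\mathcal{P}_N}\E|\hat\mu-\mu| ,
\]
where the infimum is over $c$-coupon designs of size $n$ and estimators $\hat\mu$ that use the ordinary data. Define $R^*_{n,N}\le R_{n,N}$ in the same way with the complete data.
\end{defn}

\noindent The parameter $\beta$ bounds the bias in seed selection. These conditions are ideal for the random walk theory. If recruitment were a random walk, the estimator of \citet{Volz2008} would have error $O(n^{-1/2})$ uniformly over $\mathcal{P}_N$, with one seed and one coupon.

\subsection{A consequence of the recruitment model}

A \emph{realization} of a complete data set is a sequence of distinct vertices, one for each subject, with the recorded degrees, traits, and induced subgraph.

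\begin{lem}
The density of the complete data has the form
\[
\psi\sum_{\text{realizations}}\ \prod_{\text{seed draws }v}\nu(v),
\]
where $\psi$ depends only on the data, the design, and $\lambda$. The same holds if further facts about the sampled vertices are added to the data and realizations are required to reproduce them.
\label{lem:lik}
\end{lem}

\noindent This is a variant of the likelihood calculation of \citet{Crawford2016}. It says that the population enters only through counts of the configurations that recruitment can produce. All proofs appear in the Appendix.

\section{Prevalence is not identified}

Consider a person with $D$ contacts, of whom $w$ lead to the rest of the network and $D-w$ are dead ends. Recruitment arrives from outside, so it finds this person at a rate proportional to $w$. A random walk also arrives at a rate proportional to $w$. But the walk then moves in and out of the dead ends and returns about $D/w$ times, which makes the number of visits proportional to $D$. Without repeat visits, the researcher must supply the weight $1/w$ in some other way. With $c$ coupons, only $c$ of the person's other contacts can be examined. This reveals averages of polynomials in $w$ of degree at most $c$, and $1/w$ is not such a polynomial.

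Our first result shows that this obstacle can remove essentially all information about prevalence.

\begin{prop}
For every $c\ge1$ and $\varepsilon>0$ there are constants $D$, $\rho<1$, and $\alpha>0$ with the following property. There are arbitrarily large $D$-regular graphs $G$ with $\rho(G)\le\rho$, each having a set $V_0$ of at least $\alpha|V|$ vertices and two binary traits $y$ and $y'$, such that
\begin{enumerate}
\item $\mu(y)<\varepsilon$ and $\mu(y')>1-\varepsilon$;
\item for every seed distribution on $V_0$ and every $c$-coupon design of any size, the complete data have the same distribution under $y$ and $y'$.
\end{enumerate}
For any fixed $r$, with constants that also depend on $r$, this remains true if every subject reports the isomorphism type of the network within distance $r$ of them, including traits.
\label{prop:ident}
\end{prop}

\noindent Every estimator therefore has expected error at least $1/2-\varepsilon$ under one of the two traits. The network is the same in both cases, so knowing its size or its degree distribution does not help. Neither does perfect reconstruction of $G_S$, or asking subjects about their friends. Uniform seeds on $V_0$ satisfy $\nu\le\pi/\alpha$, so on these same networks the random walk theory predicts that the sample mean has error $O(n^{-1/2})$.

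\section{The smallest achievable error}

In Proposition \ref{prop:ident}, the spectral gap $1-\rho$ depends on $c$ and $\varepsilon$. We now fix $\rho$ and ask how much error is unavoidable. Let $T_j$ be the Chebyshev polynomial of degree $j$, defined by $T_j(\cos\theta)=\cos j\theta$. The following is our main result.

\begin{prop}
Let $c\ge1$, $0<\rho<1$, $\beta\ge2$, and $K\ge7/\rho^2$, and let $D$ be large enough in terms of $c$ and $\rho$. If $n,N\to\infty$ with $n^2/N\to0$, then
\begin{equation}
\frac{1}{2\,T_{2c+2}(1/\rho)}\ \le\ \liminf R^*_{n,N}\ \le\ \limsup R_{n,N}\ \le\ \frac{\sqrt{K(\beta-1)}}{T_{2c-2}(1/\rho)} .
\label{eq:main}
\end{equation}
Let $c_0$ be the least integer with $\rho^{c_0}\le(1-\sqrt\rho)^2/2$. If $c>c_0$, then also
\begin{equation}
\limsup R_{n,N}\ \le\ \frac{\sqrt{K/\rho}}{T_{2c-2c_0-2}(1/\rho)} .
\label{eq:cold}
\end{equation}
Both upper bounds hold for all values of $\beta$, $K$, and $D$, whenever $n,N\to\infty$.
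\label{prop:main}
\end{prop}

For $z\ge1$ we have $T_{j+1}(z)\le2zT_j(z)$. The two sides of \eqref{eq:main} therefore differ by a factor of at most $32\sqrt{K\beta}/\rho^4$, which stays bounded as $c\to\infty$ and as $\rho\to1$. The bound \eqref{eq:cold} does not involve $\beta$ at all. Together with the trivial bound $R_{n,N}\le1/2$, it shows that the limiting minimax error is of exact order
\begin{equation}
\left(\frac{\rho}{1+\sqrt{1-\rho^2}}\right)^{2c},
\label{eq:order}
\end{equation}
with constants that depend only on $\rho$ and $K$. Long recruitment chains can thus reduce any bounded seed bias to the level \eqref{eq:order}, and no design can reduce it further. Observing $G_S$ changes the error by at most a constant factor.

\begin{cor}
Fix $\beta\ge2$ and $K\ge28$, and let $1/2\le\rho<1$ and $0<\varepsilon<1/4$. In the limit of Proposition \ref{prop:main}, the least $c$ for which $\limsup R_{n,N}\le\varepsilon$ for every $D$ is
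\[
\frac{\log(1/\varepsilon)+O(1)}{2\,\mathrm{arccosh}(1/\rho)},
\]
where the $O(1)$ term is bounded in terms of $\beta$ and $K$. As $\rho\to1$, the denominator is asymptotic to $\sqrt{8(1-\rho)}$.
\label{cor:coupons}
\end{cor}

\subsection{Networks that hide the prevalence}

The lower bound comes from networks in which the dead ends are leaves. Fix integers $1\le w_0<\dots<w_{c+1}\le D$. Let $m_j$ be proportional to $\prod_{l\ne j}|w_j-w_l|^{-1}$, with $\sum_jm_j=1$. A divided difference of order $c+1$ vanishes on polynomials of lower degree, so
\begin{equation}
\sum_{j=0}^{c+1}(-1)^jm_j\,q(w_j)=0\qquad\text{whenever }\deg q\le c .
\label{eq:dd}
\end{equation}

\begin{defn}[Star network]
A star of type $j$ is a hub with $D-w_j$ leaves and $w_j$ free half-edges. A star network consists of stars, in numbers proportional to $m_j/w_j$, and of neutral vertices with at most $D$ half-edges each. The half-edges are joined in one of two ways:
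\begin{enumerate}
\item[(a)] all half-edges are paired uniformly at random;
\item[(b)] the half-edges of neutral vertices are red or blue, the red ones are paired uniformly among themselves, and the blue ones are independently and uniformly matched to those of the hubs.
\end{enumerate}
The kind of a neutral vertex is its number of half-edges of each color. The numbers of stars of each type and of neutral vertices of each kind are fixed multiples of an integer $M$. Seeds are drawn from the neutral vertices in proportion to degree. The trait $y$ is the indicator of the stars of even type, and $y'$ is the indicator of the stars of odd type.
\end{defn}

\begin{lem}
Let $\mathcal{E}_M$ be a set of simple, connected outcomes of a star network, with probability bounded away from zero as $M\to\infty$. For every $c$-coupon design of size $n$ and every estimator $\hat\mu\in[0,1]$ based on the complete data, there is a graph $G\in\mathcal{E}_M$ on which
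\[
|\E_y\hat\mu-\E_{y'}\hat\mu|\le Cn/\sqrt M .
\]
The constant $C$ does not depend on $n$, $M$, the design, or the estimator.
\label{lem:star}
\end{lem}

\noindent On this graph, the bias of $\hat\mu$ under one of the two traits is at least
\begin{equation}
\tfrac12\big(|\mu(y)-\mu(y')|-Cn/\sqrt M\big).
\label{eq:bias}
\end{equation}
The bound on $\rho(G)$ confines the ratios $w_j/D$ to the interval $[1-\rho^2,1]$. Placing them at its Chebyshev points gives the left side of \eqref{eq:main}.

\subsection{Recovering a random walk from recruitment times}
\label{sec:walk}

If $G_S$ were observed, a researcher could imitate a random walk exactly. Suppose the walk is at a subject $v$ with $u$ unrecruited neighbors. With probability $1-u/d_v$, move to a uniformly chosen recruited neighbor. Otherwise give $v$ the only valid coupon, and move to the person whom $v$ recruits. Only first visits use up coupons.

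\begin{defn}[Pattern and load]
Label the distinct vertices of a walk $X_0,\dots,X_k$ by $1,2,\dots$ in order of first visit. The resulting sequence of labels is the pattern of the walk. Its load is the largest number of vertices that are first entered from any one vertex.
\end{defn}

\noindent The ordinary data show neither $u$ nor which subjects are neighbors of $v$. However, a coupon that is valid for a time $\tau$ goes unused with probability $e^{-\lambda u\tau}$. By varying $\tau$ we can estimate any function of $u$ without bias, and this is enough.

\begin{lem}
Let $X_0\sim\nu$, and let $X_0,\dots,X_k$ be a simple random walk of fixed length. Let $\Phi$ be a fixed bounded function of its pattern and of the degrees and traits along it. Suppose that either
\begin{enumerate}
\item[(i)] $\Phi=0$ whenever the load exceeds $c-1$; or
\item[(ii)] $c\ge D-1\ge2$, and $\Phi=0$ whenever the walk returns to $X_0$.
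\end{enumerate}
Then there are a $c$-coupon design and an estimator of $\E\Phi$, based on the ordinary data, whose error tends to zero in probability uniformly over $\mathcal{P}_N$ as $n,N\to\infty$.
\label{lem:walk}
\end{lem}

\noindent A walk of length $2c-2$ has load at most $c-1$. Chebyshev acceleration \citep{Golub1961} applied to such a walk gives the right side of \eqref{eq:main}. For \eqref{eq:cold}, we first run a long walk that spends at most $c_0$ coupons per subject.

\subsection{When consistent estimation is possible}

\begin{prop}
Let $K=D\ge4$, and let $n,N\to\infty$ with $n^2/N\to0$. If $c\ge D-1$, then $R_{n,N}\to0$ for every $\rho<1$ and every $\beta$. If $c\le D-2$, there is a $\rho_D<1$ such that $\liminf R^*_{n,N}>0$ for every $\rho\ge\rho_D$ and every $\beta>1$.
\label{prop:threshold}
\end{prop}

\noindent A recruited subject has at most $D-1$ contacts left to recruit. Consistency over all expanders therefore requires a coupon limit so generous that it never constrains a recruited subject. The condition $\beta>1$ is needed, because when $\beta=1$ the seeds themselves form a probability sample.

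\section{Numerical illustration}

The effect does not require large degrees. Take $c=3$, $D=9$, and $(w_0,\dots,w_4)=(1,2,5,8,9)$. The five types of star then occur in the proportions $45:40:14:10:5$. The 64 stars of even type and the 50 stars of odd type have the same sums of $w$, $w^2$, $w^3$, and $w^4$, namely 160, 800, 5440, and 41600. But the first group contains 480 people and the second contains 340. By Lemma \ref{lem:star} with pairing (b), a three-coupon study with $n^2/M\to0$ cannot tell whether the prevalence among the people in stars is 59\% or 41\%.

Table \ref{tab:floor} evaluates the lower bound in \eqref{eq:main}. For comparison, a simple random sample of 500 people has a standard error of at most about 2.2 percentage points.

\begin{table}[h]
\centering
\begin{tabular}{rrrrr}
\hline
$\rho$ & $c=1$ & $c=2$ & $c=3$ & $c=5$\\
\hline
0.90 & 15.1 & 6.0 & 2.4 & 0.4\\
0.95 & 25.5 & 14.1 & 7.5 & 2.1\\
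0.99 & 42.9 & 36.1 & 29.1 & 17.6\\
\hline
\end{tabular}
\caption{The lower bound $1/(2T_{2c+2}(1/\rho))$ on the limiting worst-case error, in percentage points.}
\label{tab:floor}
\end{table}

\section{Discussion}

\subsection{RDS and the random walk approximation}

Sampling without replacement is usually treated as a finite population effect that disappears when the sampling fraction is small. Proposition \ref{prop:main} shows that this is not true of sparse networks in general. A walk on such a network revisits nearby vertices however large the population may be. These revisits are part of what makes its stationary distribution proportional to degree. Once they are forbidden, their effect must be estimated from local exploration, and the coupon limit determines how well this can be done.

The random walk theory favors few referrals, since the variance deteriorates when the tree grows faster than $\rho^{-2}$ per wave \citep{Rohe2019}. Corollary \ref{cor:coupons} favors many coupons when $\rho$ is near 1. The two recommendations are compatible. The first concerns the growth rate of the tree, and the second concerns the most recruits allowed to one subject. The imitation walk of Section \ref{sec:walk} keeps a single coupon in circulation, but sometimes hands it to the same subject many times.

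\subsection{Scope of the results}

Our bounds describe the worst case. They do not say that a particular study is biased. They say that a guarantee of accuracy beyond \eqref{eq:order} needs an assumption about the network or the trait in addition to good connectivity, accurate degrees, and random recruitment.

The design in Lemma \ref{lem:walk} establishes what the data can determine, and is not intended for field use. It requires a growing number of seeds, and its estimator has a very large variance. We have not shown that the standard protocol attains \eqref{eq:order} with the ordinary data. The sharp lower bound is proved for $n=o(\sqrt N)$, whereas Proposition \ref{prop:ident} holds for every $n$. The exact order of the error at larger sampling fractions remains open.

\appendix

\section{Proof of Lemma \ref{lem:lik}}

Condition on the researcher's random numbers, so that every action is a function of the past data. Let $s(t)$ be the number of edges at time $t$ from holders of valid coupons to unrecruited vertices. Consider a history that names every sampled vertex, contains $k$ recruitments, and is consistent with the design. By Assumption \ref{a:rate}, its density with respect to the recruitment times is
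\[
\lambda^k\exp\Big[-\lambda\int s(t)\,dt\Big]\prod_{\text{seed draws }v}\nu(v).
\]
A coupon holder contributes to $s(t)$ its degree minus its number of neighbors recruited by time $t$. Thus $s(t)$ is a function of the complete data. Summing over the histories that give the same data, with or without added facts, proves the claim. \qed

\section{Facts about expanders}

We use two published results.
\begin{enumerate}
\item[(F1)] A uniform pairing of half-edges with bounded degrees gives a simple graph with probability bounded away from zero as the number of edges grows. Given this event, the graph is uniform among simple graphs with those degrees \citep{Bollobas1980}.
\item[(F2)] Fix $\Delta\ge3$ and $\epsilon>0$. With probability tending to 1, all adjacency eigenvalues of a uniform simple $\Delta$-regular graph, except the largest, have modulus at most $2\sqrt{\Delta-1}+\epsilon$ \citep{Friedman2008,Bordenave2020}.
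\end{enumerate}
In particular, such a graph has $\rho\le0.95$ with probability tending to 1.

\begin{lem}
Suppose $G$ has maximum degree at most $D$ and contains a regular subgraph $B$ with $\rho(B)\le0.95$. If every vertex is within distance $\ell$ of $B$, then $1-\rho(G)$ is bounded below by a positive function of $D$ and $\ell$.
\label{lem:exp}
\end{lem}

\begin{proof}
Let $Pf=\pm(1-\delta)f$, with $\sum_vd_vf_v=0$ and $\sum_vd_vf_v^2=1$. For the upper sign, let $g$ be $f$ minus its average over $B$. For the lower sign, let $g=f$. In both cases
\[
\sum_{\{u,v\}\in E}(g_u\mp g_v)^2=\delta,\qquad\sum_vd_vg_v^2\ge1 .
\]
Let $a_j$ be the sum of $g_v^2$ over the vertices at distance $j$ from $B$. Keeping only the edges of $B$ in the first sum gives $a_0\le20\delta$. The inequality $g_v^2\le2g_u^2+2(g_u\mp g_v)^2$, applied along an edge from $v$ toward $B$, gives $a_{j+1}\le2Da_j+2\delta$. Hence $1\le D\sum_{j\le\ell}a_j\le C(D,\ell)\,\delta$.
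\end{proof}

\section{Proof of Proposition \ref{prop:ident}}

\paragraph{Two multisets with equal power sums.} Put $k=c(c+1)$. Let $\ell_0,\dots,\ell_k$ be the Lagrange basis polynomials for the nodes $0,L,\dots,kL$, where $L$ is a positive integer. If $\deg q\le k$ and $q(0)=0$, then $q(1)=\sum_{j\ge1}\ell_j(1)q(jL)$. For $j\ge1$, the numbers $\ell_j(1)$ are rational and tend to zero as $L\to\infty$. Let $Q$ be a common denominator.

Let the multiset $W_0$ contain $Q\ell_j(1)$ copies of $jL$ for each $j\ge1$ with $\ell_j(1)>0$. Let $W_1$ contain $Q$ copies of 1, and $Q|\ell_j(1)|$ copies of $jL$ for each $j\ge1$ with $\ell_j(1)<0$. Then
\begin{equation}
\sum_{w\in W_0}q(w)=\sum_{w\in W_1}q(w)\qquad\text{whenever }\deg q\le k\text{ and }q(0)=0 .
\label{eq:pte}
\end{equation}
Taking $q(w)=w$ shows that $W_0$ is not empty. Fix $L$ so large that $|W_0|/|W_1|<\varepsilon/4$.

\paragraph{The network.} Choose an odd $D$ for which $\Delta=D-\sum_{w\in W_0}w-\sum_{w\in W_1}w$ is at least 3. By (F2) there are arbitrarily large $\Delta$-regular graphs with $\rho\le0.95$. Take one as the \emph{core}, with vertex set $V_0$. We attach three kinds of piece to it.
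\begin{itemize}
\item A \emph{link} is a complete graph on $D+1$ vertices with one edge removed. The ends of that edge are its terminals.
\item An \emph{arm} consists of $r\ge1$ links in series, with consecutive links joined by an edge between terminals.
\item A \emph{cap} is a complete graph on $D+2$ vertices from which we remove a path on three vertices and a perfect matching of the others. It has one vertex of degree $D-1$, and the rest have degree $D$.
\end{itemize}
For every $g\in V_0$ and every element $w$ of $W_0$ or of $W_1$, create a \emph{cluster} as follows. Join a new vertex, the hub, to the first terminal of each of $D$ new arms. For $w$ of the arms, called open, join the last terminal to $g$. For the other $D-w$, called closed, join the last terminal to the deficient vertex of a new cap, which we count as part of the arm.

The resulting graph is simple and $D$-regular, and $V_0$ is a fixed fraction of it. Lemma \ref{lem:exp} bounds $\rho(G)$ away from 1.

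Let $y$ be the indicator of the clusters from $W_0$, and $y'$ the indicator of those from $W_1$. Every cluster has between $s$ and $3s$ vertices, where $s=1+rD(D+1)$. Hence both $\mu(y)$ and $1-\mu(y')$ are at most $(3s|W_0|+1)/(s|W_1|)<\varepsilon$.

\paragraph{Equality of the distributions.} Add to the data the name of each subject in the core. For every other subject, add the core vertex to which its cluster is attached, and its position: the hub, or a given place in an open or closed arm. Also record which subjects share a cluster and which share an arm. These facts determine $G_S$ and the identities of the seeds. By Lemma \ref{lem:lik}, it suffices to show that every data set obeying the coupon limit has equally many realizations under $y$ and $y'$.

This number is a product over $g\in V_0$, so fix $g$. The clusters attached to $g$ contain no seeds, and each is first entered from $g$ along an open arm. The sample therefore meets some number $m\le c$ of them. Each arm is first entered from $g$ or from its hub, so the sample meets at most $c+mc\le k$ of their arms.

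Suppose the $i$th of these clusters has trait $\sigma_i$, and that the sample meets $a_i\ge1$ of its open arms and $b_i$ of its closed arms. Put $q_i(w)=(w)_{a_i}(D-w)_{b_i}$, where $(x)_a$ denotes a falling factorial. The factor belonging to $g$ is
\[
\sum_{h_1,\dots,h_m}\ \prod_{i=1}^mq_i(w_{h_i}),
\]
where the sum is over distinct clusters $h_1,\dots,h_m$ at $g$ such that $h_i$ has trait $\sigma_i$. By inclusion--exclusion over coincidences among the $h_i$, this is a fixed polynomial in the sums
\[
\sum_{h\text{ with trait }\sigma}\ \prod_{i\in I}q_i(w_h),\qquad\sigma\in\{0,1\},\quad\emptyset\ne I\subseteq\{1,\dots,m\}.
\]
Each product has degree at most $k$ and vanishes at zero. By \eqref{eq:pte}, each sum is the same under $y$ and $y'$.

Finally, a hub is at distance $3r+1$ from the core and from its caps. A ball of radius $r$ that contains a hub therefore cannot distinguish open arms from closed ones. A ball that meets the core contains no hub, and every core vertex has $\sum_{W_0}w=\sum_{W_1}w$ arms of each trait. So the ball around a subject is determined by the facts already added, in the same way under $y$ and $y'$. The argument is unchanged if these balls are reported. \qed

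\section{Proof of Lemma \ref{lem:star}}

\paragraph{An ideal study.} Call a star or a neutral vertex a \emph{unit}. Build a random forest as follows. Each seed is a new copy of a neutral vertex drawn from $\nu$. For each free half-edge, draw a partner independently and uniformly from all half-edges of the class with which it may be paired. Attach a new copy of the partner's unit, and continue. The \emph{ideal study} runs the design on this forest.

Add to the data whether each subject is a leaf, a hub, or a neutral vertex of a given kind, but do not add the types of the hubs. The proof of Lemma \ref{lem:lik} applies to the forest, and shows that the density of these data is $\psi$ times the expected number of realizations. Since units are attached independently, that expectation is a product over subjects.

Neutral vertices have trait 0 and a leaf has the trait of its hub, so only the factors of hubs can differ between $y$ and $y'$. A hub is never a seed, and it is reached through one of its half-edges. Type $j$ is therefore drawn with probability proportional to $(m_j/w_j)w_j=m_j$. A hub with trait $\sigma$ that recruits $a$ non-leaves and $b$ leaves contributes
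\[
\sum_{j:\ \text{type }j\text{ has trait }\sigma}m_j\,(w_j-1)_a\,(D-w_j)_b ,
\]
up to a constant that does not depend on the traits. Since $a+b\le c$, the sums over even and odd $j$ agree by \eqref{eq:dd}. Thus $\hat\mu$ has the same expectation $\phi_0$ in the ideal study under $y$ and $y'$.

\paragraph{Passing to a fixed graph.} Write $\phi(G)=\E_y[\hat\mu\mid G]$ and $\phi'(G)=\E_{y'}[\hat\mu\mid G]$. To define these for every pairing, let a study stop with $\hat\mu=0$ if it samples a vertex with a loop or a multiple edge.

Run two studies on the same random graph $G$, independently given $G$, each with either trait. Reveal the partners of a vertex's half-edges when that vertex is first sampled. Each partner can be drawn as in the ideal study, and redrawn if it is unavailable. There are at most $2n(D+1)$ draws of seeds and partners. Each falls on a unit that has already been exposed with probability $O(n/M)$. If none does, the two studies coincide with two independent ideal studies. Therefore $\E\phi^2$, $\E\phi\phi'$, and $\E\phi'^2$ all equal $\phi_0^2+O(n^2/M)$, and
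\[
\E(\phi-\phi')^2=O(n^2/M).
\]
Since $\Pr(\mathcal{E}_M)$ is bounded away from zero, some $G\in\mathcal{E}_M$ has $(\phi-\phi')^2=O(n^2/M)$. \qed

\section{Proof of Lemma \ref{lem:walk}}

Let $\Sigma$ be the set of patterns of length $k$ with load at most $c-1$ in case (i), or with no return to the first label in case (ii). If $\Sigma$ is empty there is nothing to prove.

Consider $\sigma\in\Sigma$ with $r$ labels. For $j\ge2$, let $\pa(j)$ be the label from which $j$ is first entered. Let $F_\sigma$ be the set of pairs $i<j$ that $\sigma$ traverses in either direction and that have $i\ne\pa(j)$. Let $\mathcal{V}_\sigma$ be the set of sequences $v=(v_1,\dots,v_r)$ of distinct vertices in which $v_j$ is adjacent to $v_{\pa(j)}$ for each $j\ge2$.

For $i\le j$, let $u_{ij}\in\{0,\dots,D\}$ be the number of neighbors of $v_i$ outside $\{v_1,\dots,v_j\}$, and write $\bu=(u_{ij})$. For $i<j$, the difference $u_{i,j-1}-u_{ij}$ indicates whether $v_i$ and $v_j$ are adjacent. Hence
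\begin{equation}
\E\Phi=\sum_{\sigma\in\Sigma}\sum_{v\in\mathcal{V}_\sigma}\nu(v_1)\,\Phi_\sigma(v)\,\chi_\sigma(\bu),
\qquad
\chi_\sigma(\bu)=\prod_{(i,j)\in F_\sigma}(u_{i,j-1}-u_{ij}).
\label{eq:expand}
\end{equation}
Here $\Phi_\sigma(v)$ is the value of $\Phi$ multiplied by $\prod_{t<k}1/d_{v_{\sigma_t}}$. It depends only on $\sigma$ and on the degrees and traits of $v$.

\paragraph{One trial.} Choose $\sigma$ uniformly from $\Sigma$. Choose $\tau=(\tau_{ij})_{i\le j\le r}$ with independent uniform entries in $\{0,\dots,D\}$. Draw a seed, who becomes subject 1. For $j=1,\dots,r$, do the following.
\begin{enumerate}
\item For $i=1,\dots,j$ in turn, let subject $i$ hold the only valid coupon for a time $\tau_{ij}$. If anyone is recruited, the trial stops and fails.
\item If $j<r$, let subject $\pa(j+1)$ hold the only valid coupon until someone is recruited, who becomes subject $j+1$. If this has not happened after one unit of time, the trial stops and fails.
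\end{enumerate}
A subject recruits at most one person more than $\sigma$ prescribes, so the coupon limit is respected in case (i). In case (ii) the seed recruits at most two people, and no other subject can recruit more than $D-1$.

Let $\kappa(u)=(1-e^{-\lambda u})/u$, with $\kappa(0)=\lambda$, and put $\kappa_\sigma(\bu)=\prod_{j\ge2}\kappa(u_{\pa(j),j-1})>0$. Given $\sigma$ and $\tau$, the trial succeeds with subjects $v\in\mathcal{V}_\sigma$ with probability
\begin{equation}
\nu(v_1)\,\kappa_\sigma(\bu)\prod_{i\le j}e^{-\lambda u_{ij}\tau_{ij}} .
\label{eq:trial}
\end{equation}
The matrix $(e^{-\lambda ut})_{0\le u,t\le D}$ is a Vandermonde matrix with distinct nodes, so it and its tensor powers are invertible. There are therefore coefficients $\alpha_\sigma(\tau)$, not depending on the network, such that for every array $\bu$ with entries in $\{0,\dots,D\}$,
\begin{equation}
\sum_\tau\alpha_\sigma(\tau)\prod_{i\le j}e^{-\lambda u_{ij}\tau_{ij}}=\frac{\chi_\sigma(\bu)}{\kappa_\sigma(\bu)} .
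\label{eq:alpha}
\end{equation}
Let
\[
Z=|\Sigma|\,(D+1)^{r(r+1)/2}\,\alpha_\sigma(\tau)\,\Phi_\sigma(v)
\]
if the trial succeeds, and $Z=0$ otherwise. This is a function of the ordinary data, and it is bounded uniformly over networks. Equations \eqref{eq:expand}--\eqref{eq:alpha} give $\E Z=\E\Phi$.

\paragraph{Many trials.} Run $m=\lfloor\min\{n/(k+2),N^{1/3}\}\rfloor$ trials in succession and average the values of $Z$. Each trial samples at most $k+2$ people, and involves only vertices within distance $k+1$ of its seed. If all seeds are more than $2k+2$ apart, the trials coincide with independent trials on separate copies of $G$. Since $\nu(v)\le\beta D/N$, this fails with probability at most $m^2\beta D^{2k+4}/N\to0$. Chebyshev's inequality completes the proof. \qed

\section{Proof of Proposition \ref{prop:main}}

\subsection{The lower bound}

Truncating an estimator to $[0,1]$ cannot increase its error, so Lemma \ref{lem:star} applies to all the estimators we need to consider.

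\paragraph{Choice of types.} Put $k=c+1$ and
\[
x_j=1-\rho^2\cos^2\frac{\pi j}{2k},\qquad j=0,\dots,k .
\]
Let $m_j\propto\prod_{l\ne j}|x_j-x_l|^{-1}$ with $\sum_jm_j=1$, so that \eqref{eq:dd} holds with the $x_j$ as nodes. Define
\[
S=\sum_j\frac{m_j}{x_j},\qquad S^\pm=\sum_j(-1)^j\frac{m_j}{x_j}.
\]
The function $q(x)=T_{2k}(\sqrt{1-x}/\rho)$ is a polynomial of degree $k$, with $q(x_j)=(-1)^j$ and $q(0)=T_{2c+2}(1/\rho)$. Applying \eqref{eq:dd} to $(q(x)-q(0))/x$ gives $S=q(0)S^\pm$.

The nodes and weights are symmetric about $1-\rho^2/2$. Jensen's inequality gives $1/S\le1-\rho^2/2$, that is, $S/(S-1)\le2/\rho^2$. Therefore
\begin{equation}
\frac{S^\pm}{S-1}>\frac{1}{T_{2c+2}(1/\rho)},\qquad1+\frac{3S}{S-1}<\frac7{\rho^2}.
\label{eq:strict}
\end{equation}
By continuity, we may move the $x_j$ to nearby rational points of $(1-\rho^2,1]$, and redefine $m_j$, $S$, and $S^\pm$ accordingly, while keeping \eqref{eq:strict}. Let $Q$ be a common denominator of the $x_j$. For a large integer $\Delta$, set $D=Q\Delta$ and $w_j=Dx_j$. The class $\mathcal{P}_N$ grows with $D$, so one such value of $D$ is enough.

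\paragraph{The network.} Use pairing (a), with $Mm_j/x_j$ stars of type $j$ and $2MS$ neutral vertices of degree $D$. Let $M$ run through multiples of a fixed integer, so that all counts are integers and the number of half-edges is even. There are $MS$ hubs and $MD(S-1)$ leaves. For large $N$ we can choose $M$ with $N\le|V|\le2N$.

The sum of the degrees is $3MSD+MD(S-1)$. Neutral vertices account for at least half of it, so $\nu\le2\pi$. The mean degree is at most $1+3S/(S-1)<K$. Since $\sum_j(-1)^jm_j=0$,
\[
\mu(y)-\mu(y')=\frac{\sum_j(-1)^j(m_j/x_j)(1+D-Dx_j)}{3S+D(S-1)}=\frac{(D+1)S^\pm}{3S+D(S-1)} .
\]
By \eqref{eq:strict}, this exceeds $1/T_{2c+2}(1/\rho)$ when $\Delta$ is large.

\paragraph{The spectrum.} Split the half-edges of each hub and neutral vertex into at most $Q$ bundles of size $\Delta$. The pairing defines a $\Delta$-regular multigraph on the bundles, with adjacency matrix $A$. It is simple whenever $G$ is. Let $\Pi$ be the orthogonal projection onto constant vectors. Let $\mathcal{E}_M$ be the event that $G$ is simple and $\|A-\Delta\Pi\|\le2\sqrt\Delta$. By (F1), $G$ is simple with probability bounded away from zero. By (F1) and (F2), the probability that the bundle graph is simple and violates the norm bound tends to zero. Hence $\Pr(\mathcal{E}_M)$ is bounded away from zero.

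Let $J$ be the incidence matrix of bundles and vertices, so that $\|J\|^2\le Q$. The matrix $P$ is similar to the symmetric matrix with entries $\ind{\{u,v\}\in E}/\sqrt{d_ud_v}$. That matrix equals
\[
H+\frac1DJ^{\top}(A-\Delta\Pi)J+\frac\Delta DJ^{\top}\Pi J ,
\]
where $H$ collects the edges between hubs and leaves. The matrix $H$ is a direct sum over stars and has norm $\sqrt{1-x_0}<\rho$. On $\mathcal{E}_M$ the second term has norm at most $2/\sqrt\Delta$. For large $\Delta$, the sum of the first two terms therefore has norm at most $\rho$. The third term is positive semidefinite of rank one. By interlacing, all eigenvalues but the largest lie in $[-\rho,\rho]$. In particular, $G$ is connected.

Thus every graph in $\mathcal{E}_M$, with either trait, belongs to $\mathcal{P}_N$. Since $n/\sqrt M\to0$, the lower bound follows from \eqref{eq:bias}.

\subsection{The upper bound in \eqref{eq:main}}

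Norms and inner products below are those of $L^2(\pi)$. We write $\pi f=\sum_v\pi(v)f_v$, and $\bar d\le K$ for the mean degree. For an integer $b\ge0$, let
\[
p(z)=\frac{T_{2b}(z/\rho)}{T_{2b}(1/\rho)}=\sum_{t=0}^{2b}p_tz^t .
\]
Let $h$ be a probability density with respect to $\pi$, and put $\Lambda_h(f)=\langle h,p(P)f\rangle$. The operator $P$ is self-adjoint, $p(1)=1$, and $|p|\le1/T_{2b}(1/\rho)$ on $[-\rho,\rho]$. Hence
\[
|\Lambda_h(f)-\pi f|\le\frac{\|h-1\|\,\|f\|}{T_{2b}(1/\rho)} .
\]
For $f=1/d$ we have $\pi f=1/\bar d$ and $\|f\|^2\le1/\bar d$. For $f=(y-\mu)/d$ we have $\pi f=0$ and $\|f\|^2\le1/(4\bar d)$. So if $\sqrt K\,\|h-1\|/T_{2b}(1/\rho)\le\delta\le1/2$, then
\begin{equation}
\Lambda_h(1/d)\ge\frac{1-\delta}{\bar d}\ge\frac1{2K},
\qquad
\left|\frac{\Lambda_h(y/d)}{\Lambda_h(1/d)}-\mu\right|\le\frac{\delta/2}{1-\delta}\le\delta .
\label{eq:ratio}
\end{equation}
If $\delta>1/2$, the constant estimator $1/2$ already has error at most $\delta$.

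Take $b=c-1$ and $h=\nu/\pi$, so that $\|h-1\|^2\le\beta-1$. Then $\Lambda_h(f)=\E\sum_tp_tf(X_t)$. A walk of length $2b$ leaves any vertex at most $b$ times, so its load is at most $c-1$. By Lemma \ref{lem:walk}, we can estimate $\Lambda_h(y/d)$ and $\Lambda_h(1/d)$ consistently, uniformly over $\mathcal{P}_N$. The same trials serve for both. Let $\hat\mu$ be the ratio of the two estimates, truncated to $[0,1]$. The upper bound follows from \eqref{eq:ratio}.

\subsection{The upper bound \eqref{eq:cold}}

Put $\theta=\sqrt\rho$ and fix an integer $k$. The spectral decomposition of $P$ gives $P^\ell(v,v)\le\pi(v)+\rho^\ell$, and $\pi(v)\le D/N$. So for large $N$,
\begin{equation}
P^\ell(v,v)\le2\rho^\ell\qquad\text{for all }v\text{ and all }\ell\le k .
\label{eq:return}
\end{equation}
Let $\mathcal{S}_t$ be the event that no two visits to the same vertex, up to time $t$, are $2c_0$ or more steps apart. Write $z_t=\Pr(\mathcal{S}_t)$. We claim that
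\begin{equation}
z_{t+1}\ge\theta z_t\qquad\text{for }t<k .
\label{eq:survive}
\end{equation}
The induction follows the counting method of \citet{Rosenfeld2020}. If $\mathcal{S}_t$ holds and $\mathcal{S}_{t+1}$ fails, then $X_{t+1}=X_{t+1-\ell}$ for some $\ell\ge2c_0$, and $\mathcal{S}_{t+1-\ell}$ holds. The induction hypothesis gives $z_{t+1-\ell}\le\theta^{1-\ell}z_t$. By the Markov property, \eqref{eq:return}, and the definition of $c_0$,
\[
z_t-z_{t+1}\le\sum_{\ell=2c_0}^{t+1}2\rho^\ell z_{t+1-\ell}\le\frac{2\rho^{c_0}}{1-\theta}\,z_t\le(1-\theta)z_t .
\]
This proves \eqref{eq:survive}.

Let $h_t$ be the density of $X_t$ given $\mathcal{S}_t$, with respect to $\pi$. By \eqref{eq:survive} and reversibility, $0\le h_{t+1}\le Ph_t/\theta$ pointwise. Therefore
\[
\|h_{t+1}\|^2\le\frac{1+\rho^2(\|h_t\|^2-1)}{\rho}=\frac{1-\rho^2}{\rho}+\rho\|h_t\|^2 .
\]
Iterating from $\|h_0\|^2\le\beta$ gives $\|h_k-1\|^2=\|h_k\|^2-1\le1/\rho+\beta\rho^k$.

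Now take $b=c-c_0-1$ and
\[
\Phi=\ind{\mathcal{S}_k}\sum_{t=0}^{2b}p_tf(X_{k+t}),\qquad\text{so that}\qquad\E\Phi=z_k\Lambda_{h_k}(f).
\]
On $\mathcal{S}_k$, the visits to a vertex up to time $k$ are at least two steps apart and span fewer than $2c_0$ steps, so there are at most $c_0$ of them. The last $2b$ steps leave any vertex at most $b$ times. Thus the load is at most $c_0+b=c-1$, and Lemma \ref{lem:walk} applies.

Estimate $\E\Phi$ for $f=y/d$ and $f=1/d$, and take the truncated ratio. The factor $z_k\ge\theta^k$ is bounded below and cancels. By \eqref{eq:ratio},
\[
\limsup R_{n,N}\le\frac{\sqrt{K(1/\rho+\beta\rho^k)}}{T_{2b}(1/\rho)} .
\]
Since $k$ is arbitrary, \eqref{eq:cold} follows. \qed

\section{Proof of Corollary \ref{cor:coupons}}

Let $\eta=\mathrm{arccosh}(1/\rho)$, so that $T_j(1/\rho)=\cosh j\eta$ lies between $e^{j\eta}/2$ and $e^{j\eta}$. By \eqref{eq:main}, error at most $\varepsilon$ for every $D$ requires $(2c+2)\eta\ge\log(1/(2\varepsilon))$. It is achieved once $(2c-2)\eta\ge\log(2\sqrt{K\beta}/\varepsilon)$. The formula follows because $\eta\le\mathrm{arccosh}\,2$. Finally, $\eta\sim\sqrt{2(1-\rho)}$ as $\rho\to1$. \qed

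\section{Proof of Proposition \ref{prop:threshold}}

Suppose first that $c\ge D-1$. Fix a large integer $L$, and take $N$ so large that \eqref{eq:return} holds with $k=2L$. Let $\mathcal{N}_t$ be the event that the walk does not return to $X_0$ by time $t$, and put $\xi=2\rho^L/(1-\rho)$. Decomposing a walk from $v$ at its last visit to $v$ up to time $2L$ gives
\[
1=\sum_{s=0}^{2L}P^s(v,v)\Pr(\mathcal{N}_{2L-s}\mid X_0=v)\le\frac{2}{1-\rho}\Pr(\mathcal{N}_L\mid X_0=v)+\xi .
\]
Hence $\Pr(\mathcal{N}_L)\ge(1-\xi)(1-\rho)/2$. By \eqref{eq:return}, we also have $\Pr(\mathcal{N}_L\setminus\mathcal{N}_{2L})\le\xi$.

The density of $X_L$ with respect to $\pi$ is at most $\beta$. So for $0\le f\le1$, the Markov property at time $L$ gives
\[
\big|\E[f(X_{2L})\ind{\mathcal{N}_{2L}}]-\Pr(\mathcal{N}_L)\,\pi f\big|\le\xi+\beta\rho^L .
\]
Apply this with $f=y/d$ and $f=1/d$, noting that $\pi(1/d)\ge1/D$ and $\pi(y/d)/\pi(1/d)=\mu$. For large $L$, the second expectation is bounded below, and the ratio of the two is within $C(\rho,\beta,D)\rho^L$ of $\mu$. Both can be estimated by case (ii) of Lemma \ref{lem:walk}. Since $L$ is arbitrary, $R_{n,N}\to0$.

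For the converse it is enough to take $c=D-2$. Use the types $w_j=j+1$ for $j=0,\dots,D-1$. Then $m_j\propto\binom{D-1}{j}$, so we may take $M\binom Dw$ stars with $w$ half-edges for each $w=1,\dots,D$. Use pairing (b), with $LM$ neutral vertices that have three red half-edges each. Give $MD2^{D-1}$ of them one blue half-edge as well. All degrees are at most $D$ because $D\ge4$. If the even constant $L$ is large enough, neutral vertices hold at least a fraction $1/\beta$ of the total degree, and so $\nu\le\beta\pi$.

Let $\mathcal{E}_M$ be the event that the red graph is simple and has $\rho\le0.95$. Its probability is bounded away from zero by (F1) and (F2). On this event $G$ is simple, and every vertex is within distance 2 of the red graph. Lemma \ref{lem:exp} gives $\rho(G)\le\rho_D<1$. Finally,
\[
|V|\,\big(\mu(y)-\mu(y')\big)=M\sum_{w=1}^D(-1)^{w-1}\binom Dw(D+1-w)=M(D+1).
\]
Since $|V|$ is a fixed multiple of $M$, the two prevalences differ by a positive constant. Choosing $M$ with $N\le|V|\le2N$ and applying \eqref{eq:bias} gives $\liminf R^*_{n,N}>0$. \qed

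\end{document}
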